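\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{times}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\MS}{{\mathcal S}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Co}{Co}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\title{Local Covering Optimality beyond Lattices:\\
Leech Lattice versus Arbitrary Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the sphere covering given by the Leech lattice is locally
thinnest among all sphere coverings of $\R^{24}$, periodic or not.
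Previously this was known among lattice coverings only. We give
explicit neighborhoods, in terms of bi-Lipschitz distortion and of
Hausdorff distance. We also prove a version which assumes no closeness
to the Leech lattice: no point set whose packing density is
sufficiently near the optimum gives a thinner covering. It rests on a
rigidity theorem: a set with minimal distance at least $2$ and covering
radius at most $\sqrt2$ which resembles the Leech lattice in one large
ball is congruent to it. Global optimality remains open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Leech lattice $\Lambda$ solves the kissing number problem in
dimension $24$ (see \cite{cs}, Ch.~13), and by the work of Cohn, Kumar,
Miller, Radchenko and Viazovska \cite{ckmrv} it solves the sphere
packing problem as well. It is conjectured to solve the sphere covering
problem too. Its covering density is $\Theta(\Lambda)=7.9035\ldots$,
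while the general lower bound of Coxeter, Few and Rogers \cite{cfr} is
about $6.16$.

In 2004, Sch\"urmann and Vallentin \cite{sv} showed that $\Lambda$ is a
local minimum of the covering density among \textit{lattices}. As far
as we know, this has remained the strongest result towards the
conjecture. The restriction to lattices is a serious one. Recently,
Ahrend and Dutour Sikiri\'c \cite{ad} found non-lattice coverings in
dimensions $6$ and $7$ which are thinner than all known lattice
coverings, and in dimension~$6$ the best known lattice is the best
lattice, by Garber \cite{garber}.

In this paper we remove the restriction. We write $\delta(X)$ and
$\Theta(X)$ for the packing and the covering density of a point set
$X$. All terms are defined in Section~\ref{sec:basics}.

\begin{theorem}
\label{th:main}
There is an $\varepsilon>0$ such that every point set
$X\subset\R^{24}$ with $\delta(X)\geq(1-\varepsilon)\delta(\Lambda)$
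satisfies $\Theta(X)\geq\Theta(\Lambda)$. For periodic $X$ equality
holds only if $X$ is similar to $\Lambda$.
\end{theorem}

For lattices this is equivalent to the theorem of \cite{sv}, because
$\Lambda$ is the unique densest lattice \cite{ck}. For general sets our
first step is local optimality in a metric sense, with explicit
constants.

\begin{theorem}
\label{th:local}
A point set $X\subset\R^{24}$ satisfies
$\Theta(X)\geq\Theta(\Lambda)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $X$ is a bi-Lipschitz image of $\Lambda$ with distortion at
most $1.0009$;
\item[(ii)] the Hausdorff distance between $X$ and $\Lambda$ is at most
$1/2500$.
\end{enumerate}
If $X$ is periodic and satisfies (i), then equality holds only if $X$
is similar to $\Lambda$.
\end{theorem}

In (i) every point may be moved independently, and the displacements
need not be bounded. In (ii) a point may be replaced by several points.
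The neighborhoods do not depend on any period. For the packing problem,
local optimality was extended from lattices to periodic sets by
Sch\"urmann \cite{sch}.

Theorem~\ref{th:main} does not follow from Theorem~\ref{th:local} and
the stability of the optimal packing \cite{brr,ccv} alone. A nearly
optimal packing resembles $\Lambda$ in most places, but it may have
defects, and a defect which saves points could improve the covering.
We exclude defects by the following rigidity theorem.

\begin{theorem}
\label{th:rigid}
There are $R_0,\eta_0>0$ with the following property. If a point set
$X\subset\R^{24}$ has packing radius at least $1$ and covering radius at
most $\sqrt2$, and if $X$ is $(R_0,\eta_0)$-close to $\Lambda$ at a
single point, then $X$ is congruent to $\Lambda$.
\end{theorem}

From \cite{sv} we take the idea of averaging squared edge lengths over
the Delone simplices of type $\mathsf A_{24}$, a variant of a method of
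Ryshkov and Delone. Our $\varepsilon$ comes from a compactness argument
and is not explicit. We do not prove the global conjecture, not even for
lattices. In Section~\ref{sec:remarks} we show that local optimality
with respect to arbitrary sparse defects is already equivalent to it.

\section{Point Sets, Densities and Closeness}
\label{sec:basics}

We write $B(p,R)$ for the open ball in $\R^{24}$ with center $p$ and
radius $R$, we put $B_R=B(0,R)$, and $\kappa=\vol B_1$. A \textit{point
set} is a set $X\subset\R^{24}$ with finitely many points in each ball
and with finite \textit{covering radius}
$\mu(X)=\sup_p\min_{x\in X}|p-x|$. Its \textit{packing radius}
$\lambda(X)$ is half the infimum of the distances between its points.
We set
\[
\dens(X)=\liminf_{T\to\infty}\frac{|X\cap B_T|}{\vol B_T},\qquad
\Theta(X)=\dens(X)\,\mu(X)^{24}\kappa,\qquad
\delta(X)=\dens(X)\,\lambda(X)^{24}\kappa,
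\]
where $\delta(X)=0$ if $\lambda(X)=0$. Both $\Theta$ and $\delta$ are
invariant under similarities. A point set is \textit{periodic} if it is
invariant under a lattice of translations of full rank. For the Leech
lattice we have $\dens(\Lambda)=1$, $\lambda(\Lambda)=1$ and
$\mu(\Lambda)=\sqrt2$ (\cite{cs}, Ch.~23). Hence
$\delta(\Lambda)=\kappa$ and $\Theta(\Lambda)=2^{12}\kappa$.

We say that $X$ has \textit{distortion} at most $K$ if there are a
bijection $f:\Lambda\to X$ and an $\alpha>0$ with
\[
\alpha|v-w|\leq|f(v)-f(w)|\leq K\alpha|v-w|
\qquad\text{for all } v,w\in\Lambda.
\]
We say that $X$ is \textit{$(R,\eta)$-close to $\Lambda$ at
$p\in\R^{24}$} if there is a congruent copy $\Lambda'$ of $\Lambda$ such
that every $v\in\Lambda'\cap B(p,R)$ has distance at most $\eta$ from a
point of $X$. If $\lambda(X)\geq1$ and $\eta<1/2$, this point is unique,
and we call it the \textit{companion} of $v$. In this case every
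$x\in X\cap B(p,R-2)$ is the companion of its nearest point in
$\Lambda'$, because $\sqrt2+\eta<2$.

For a set $P$ of $25$ points $x_0,\dots,x_{24}$ with centroid $\bar x$
we define $\rho(P)\geq0$ by
\[
\rho(P)^2=\frac1{25}\sum_i|x_i-\bar x|^2
=\frac1{625}\sum_{i<j}|x_i-x_j|^2 .
\]
This is a convex function of $(x_0,\dots,x_{24})$. If $P$ lies on a
sphere of radius $r$, then $\rho(P)\leq r$. A sphere is \textit{empty}
if no point of $X$ lies in its interior. Its radius is then at most
$\mu(X)$.

\section{The Leech Lattice and its Rigidity}
\label{sec:rigid}

We use the following facts from \cite{cs}, Ch.~4~\S11 and Ch.~10, 12,
23. Let $\Lambda_n$ be the set of vectors of squared length $n$ in
$\Lambda$. The Leech lattice is the only even unimodular lattice in
$\R^{24}$ without vectors of squared length $2$, and it is generated by
$\Lambda_4$. In standard coordinates $\Lambda_4$ consists of the root
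system
\[
\Phi=\{\sqrt2(\pm e_i\pm e_j): i\neq j\}
\]
of type $\mathsf D_{24}$, and of vectors of the shapes
$\frac1{\sqrt8}((\pm2)^80^{16})$ and
$\frac1{\sqrt8}(\mp3,(\pm1)^{23})$, among them all permutations of
$\frac1{\sqrt8}(-3,1^{23})$. The automorphism group $\Co_0$ acts
irreducibly on $\R^{24}$ and transitively on each of $\Lambda_4$,
$\Lambda_6$, $\Lambda_8$. The stabilizer of $v\in\Lambda_4$ or
$v\in\Lambda_6$ is $\Co_2$ or $\Co_3$. These simple groups have no
nontrivial representation of degree less than $23$ \cite{atlas}, so the
stabilizer fixes only the multiples of $v$.

The lattice has a Delone simplex $S_0=\{s_0,\dots,s_{24}\}$ of type
$\mathsf A_{24}$. Its matrix of squared distances $D$ has $D_{ij}=6$ if
$i-j\equiv\pm1 \pmod{25}$, and $D_{ij}=4$ for all other $i\neq j$. Thus
$D=4J-2C$, where $J$ is the all-ones matrix and $C$ is the Laplacian of
the $25$-cycle. The circumcenter is the centroid, and the circumradius
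is $\rho(S_0)=\sqrt2$. Let
\[
\MS=\{gS_0+v: g\in\Co_0,\ v\in\Lambda\},
\]
and write $c_S$ for the centroid of $S\in\MS$. No point has distance $2$
from all vertices of $S$, since only $c_S$ is equidistant from them.
Therefore
\begin{equation}
\label{eq:gap}
\text{each $z\in\Lambda\setminus S$ has distance $\geq2$ from all
vertices of $S$, and $\geq\sqrt6$ from at least one.}
\end{equation}
We first show that these simplices survive perturbations. Throughout we
put $\theta=1/555$. Note that $1.0009^2<1+\theta$.

\begin{lemma}
\label{lem:hole}
Let $X$ be a point set, let $\alpha>0$, and let $x_0,\dots,x_{24}\in X$
satisfy $\alpha^2D_{ij}\leq|x_i-x_j|^2\leq(1+\theta)\alpha^2D_{ij}$.
Suppose that every other $y\in X$ has distance at least $2\alpha$ from
all $x_i$, and at least $\sqrt6\alpha$ from some $x_i$. Then
$x_0,\dots,x_{24}$ lie on an empty sphere.
\end{lemma}

\begin{proof}
Let $\alpha=1$ and write $|x_i-x_j|^2=D_{ij}+E_{ij}$, so that
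$0\leq E\leq\theta D$ entrywise. The matrix $G$ with
$G_{ij}=(104-k(25-k))/50$, $k=|i-j|$, satisfies $G\one=0$ and
$CG=I-J/25$. The negative entries in each of its rows add up to
\[
-\tfrac2{50}(10+22+32+40+46+50+52)=-10.08 .
\]
Consider the nonempty compact convex set and the map
\[
\mathcal P=\{\beta\in\R^{25}:\beta\geq0,\ \one^t\beta=1,\
D\beta\leq4(1+\theta)\one\},\qquad
\Psi(\beta)=\tfrac1{25}\one+\tfrac12GE\beta .
\]
For $\beta\in\mathcal P$ the entries of $E\beta$ lie in
$[0,4\theta(1+\theta)]$. Their mean $m$ is at most $4\theta$, since $D$
has column sums $100$. Hence
\[
\Psi(\beta)_i\geq\tfrac1{25}-20.16\,\theta(1+\theta)\geq2\theta,
\qquad \one^t\Psi(\beta)=1,\qquad
D\Psi(\beta)=(4+m)\one-E\beta .
\]
So $\Psi$ maps $\mathcal P$ into itself and has a fixed point $\beta$. It
satisfies $\beta_i\geq2\theta$ and $(D+E)\beta=(4+m)\one$. Put
$p=\sum\beta_ix_i$. For every $y\in\R^{24}$ we have
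\[
|y-p|^2=\sum_i\beta_i|y-x_i|^2-\tfrac12\beta^t(D+E)\beta
=\sum_i\beta_i|y-x_i|^2-\tfrac12(4+m).
\]
If $y=x_j$, the sum equals $4+m$. For every other $y\in X$ it is at
least $4+2\cdot2\theta\geq4+m$.
\end{proof}

Let $V=\{0\}\cup\Lambda_4\cup\Lambda_6$. For $m\in\Lambda_4$ the set
$V\cap(m+V)$ spans $\R^{24}$ affinely. Indeed, for $m=\sqrt2(e_1+e_2)$ it
contains $0$, $m$ and $\sqrt2(e_1\pm e_j)$, $j\geq3$. This gives a
\textit{gluing principle}: if a map is isometric on $v+V$ for all $v$ in
a set which is connected by steps from $\Lambda_4$, then on the union of
these translates it is given by one isometry of $\R^{24}$.

The next lemma says that $V$ is rigid as a tensegrity, in which the
packing condition pushes and the covering condition pulls. The scheme of
proof is that of Roth and Whiteley \cite{rw}. For related arguments on
kissing configurations see \cite{cjkt}.

\begin{lemma}
\label{lem:finite}
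There is an $\eta_1>0$ such that a map $f:V\to\R^{24}$ is isometric
whenever $|f(v)-v|\leq\eta_1$ for all $v$, $|f(v)-f(w)|\geq2$ for all
$v\neq w$, and $\rho(f(S))\leq\sqrt2$ for all $S\in\MS$ containing $0$.
\end{lemma}

\begin{proof}
Otherwise there are non-isometric maps $f_k$ which satisfy the last two
conditions and tend to the identity. Compose $f_k$ with an isometry so
that $u_k=f_k-\mathrm{id}$ has minimal $\ell^2$-norm. Then $u_k$ is
orthogonal to all \textit{trivial} fields $v\mapsto Tv+t$ with $T$
skew-symmetric. A limit point $u$ of $u_k/\|u_k\|$ is therefore not
trivial. With $\sigma(v,w)=\langle v-w,u(v)-u(w)\rangle$ it satisfies
\begin{equation}
\label{eq:lin}
\sigma(v,w)\geq0\ \text{ if }|v-w|=2,\qquad
\sum_{s\in S}\langle s-c_S,u(s)\rangle\leq0\ \text{ if }0\in S\in\MS .
\end{equation}
We show that \eqref{eq:lin} forces $u$ to be trivial. We may assume
$u(0)=0$.

\textit{Step 1.} The average
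$\bar u(v)=|\Co_0|^{-1}\sum_gg^{-1}u(gv)$ also satisfies \eqref{eq:lin}.
It commutes with $\Co_0$, so $\bar u(v)=av$ on $\Lambda_4$ and
$\bar u(v)=bv$ on $\Lambda_6$ for some $a,b\in\R$. A simplex $S\ni0$ has
$22$ vertices in $\Lambda_4$, and two vertices in $\Lambda_6$ which have
distance $2$ from each other. So the first condition gives $a\geq0$ and
$b\geq0$. Since $\langle s-c_S,s\rangle=|s|^2/2$, the second gives
$44a+6b\leq0$. Hence $\bar u=0$. For $|v-w|=2$ the nonnegative numbers
$\sigma(gv,gw)$ thus have average zero, and so $\sigma(v,w)=0$.

\textit{Step 2.} Let $v,v'\in\Lambda_4$ be orthogonal and put
$w=v+v'\in\Lambda_8$. Since $w$ is equivalent to $\sqrt8e_1$, the pair
$\{v,v'\}$ is one of $23$ pairs $w/2\pm y_i$ in $\Lambda_4$, where the
$y_i$ are pairwise orthogonal of squared length $2$. Put
$\sigma_i=\sigma(w/2+y_i,w/2-y_i)$. For $i\neq j$, adding the four
equations $\sigma(w/2\pm y_i,w/2\pm y_j)=0$ gives $\sigma_i+\sigma_j=0$.
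So all $\sigma_i$ vanish. Together with Step~1 this shows
\begin{equation}
\label{eq:skew}
\langle v,u(v')\rangle+\langle v',u(v)\rangle=0
\qquad\text{for } v,v'\in\Lambda_4
\text{ with }\langle v,v'\rangle\in\{0,2,4\}.
\end{equation}

\textit{Step 3.} Let $v=v'+v''$ with all three vectors in $\Phi$. After
renaming the $\pm e_i$ we have $v'=\sqrt2(e_1-e_2)$ and
$v''=\sqrt2(e_2-e_3)$. The vectors $\sqrt2(e_1+e_2)$,
$\sqrt2(e_1\pm e_k)$ and $\sqrt2(-e_3\pm e_k)$, $k\geq4$, span $\R^{24}$.
Each such $y$ has inner product $0$ or $2$ with $v$, $v'$ and $v''$, so
by \eqref{eq:skew}
\[
\langle y,u(v)-u(v')-u(v'')\rangle=-\langle u(y),v-v'-v''\rangle=0 .
\]
Hence $u(v)=u(v')+u(v'')$. Applying this also to $v'=v+(-v'')$ shows that
$u$ is odd on $\Phi$. By induction on the height of a root, $u$ agrees on
$\Phi$ with a linear map $T$. It is skew-symmetric, because
$\langle v,Tv\rangle=0$ on $\Phi$. Subtracting $T$, we may assume that
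$u=0$ on $\Phi$.

\textit{Step 4.} Let $v\in\Lambda_4\setminus\Phi$. By \eqref{eq:skew},
$u(v)$ is orthogonal to $v$ and to all $y\in\Phi$ with
$\langle y,v\rangle$ even. If $v$ has the shape
$\frac1{\sqrt8}((\pm2)^80^{16})$, these are all $y\in\Phi$. Otherwise,
after renaming the $\pm e_i$, we have $v=\frac1{\sqrt8}(-3,1^{23})$. Then
they include all $\sqrt2(e_i-e_j)$, which together with $v$ span
$\R^{24}$. So $u=0$ on $\Lambda_4$.

Finally let $w\in\Lambda_6$. By Step~1, $u(w)$ is orthogonal to every
$m\in\Lambda_4$ with $w-m\in\Lambda_4$. These vectors span $\R^{24}$: by
transitivity we may take $w=\frac1{\sqrt8}(5,1^{23})$, and then they
include $\sqrt2(e_1+e_j)$ and $w-\sqrt2(e_1+e_j)$ for $j\geq2$. Hence
$u=0$.
\end{proof}

Next we show that a large exact piece of $\Lambda$ can be continued in
only one way.

\begin{lemma}
\label{lem:force}
There is an $R_1$ such that $\Lambda$ is the only point set $X$ with
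$\lambda(X)\geq1$, $\mu(X)\leq\sqrt2$ and
$X\supseteq\Lambda\cap B_{R_1}$.
\end{lemma}

\begin{proof}
We claim that every $x\neq0$ has an image under $\Co_0$ with
$x_1>\max_{j\geq2}|x_j|$. We may assume that $\sqrt8e_1$ maximizes the
inner product with $x$ over $\Lambda_8$. Then $x_1\geq|x_j|$ for all $j$.
Suppose that $x_1=|x_j|$ for some $j\geq2$. All vectors
$\sqrt2(e_1\pm e_j\pm e_k\pm e_l)$ with distinct indices lie in
$\Lambda_8$, so maximality forces the other coordinates of $x$ to vanish.
Then $x$ is a multiple of a minimal vector, and hence equivalent to a
positive multiple of $(3,(-1)^{23})$. This proves the claim. By
compactness of the unit sphere there is an $R_1$ such that every $x$ with
$|x|\geq R_1$ has an image with $x_1-\max_{j\geq2}|x_j|\geq2$.

Suppose that $v$ is a shortest vector in $\Lambda\setminus X$. After
applying an automorphism we have $v_1-|v_j|\geq2$ for $j\geq2$. Put
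$c=v-\sqrt2e_1$. The $47$ lattice points $c-\sqrt2e_1$ and
$c\pm\sqrt2e_j$, $j\geq2$, are shorter than $v$, so they belong to $X$.
For $t>0$ they all have distance greater than $\sqrt2$ from $c+te_1$.
Letting $t\to0$, we find a further point $c+z\in X$ with $|z|^2\leq2$.
The conditions $|z\pm\sqrt2e_j|\geq2$ give $|z|^2-2\geq2\sqrt2|z_j|$ for
$j\geq2$. So $z=\sqrt2e_1$, that is $v\in X$, a contradiction. Hence
$X\supseteq\Lambda$. Since $\mu(\Lambda)<2$, there is no room for further
points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Choose $R_2$ so that every point of $\Lambda\cap B_{R_1}$ is joined to
$0$ by steps from $\Lambda_4$ inside $B_{R_2}$. Put $R_0=R_2+10$ and
$\eta_0=\min(\eta_1,1/2500)$. After an isometry, every
$v\in\Lambda\cap B_{R_2+8}$ has a companion $f(v)\in X$. The map $f$
changes distances by factors between $1-\eta_0$ and $1+\eta_0$, and
$(1+\eta_0)/(1-\eta_0)<1.0009$.

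Let $S\in\MS$ have a vertex in $B_{R_2}$. A point of $X$ within distance
$\sqrt6$ of $f(S)$ lies in $B_{R_2+5}$, so it is a companion. By
\eqref{eq:gap}, Lemma~\ref{lem:hole} applies to $f(S)$ with
$\alpha=1-\eta_0$, and gives $\rho(f(S))\leq\sqrt2$. By
Lemma~\ref{lem:finite}, $f$ is isometric on $v+V$ for each
$v\in\Lambda\cap B_{R_2}$. By the gluing principle it is isometric on
$\Lambda\cap B_{R_1}$. Now Lemma~\ref{lem:force} applies.
\end{proof}

\section{Local Lower Bounds for the Covering Density}
\label{sec:bounds}

Let $A$ be a linear map with Frobenius norm $\|A\|$. Since $\Co_0$ is
irreducible, the mean of $|Agx|^2$ over $g\in\Co_0$ is
$|x|^2\|A\|^2/24$. With the inequality of arithmetic and geometric means
we get
\begin{equation}
\label{eq:moments}
\frac1{|\Co_0|}\sum_g\rho(AgS_0)^2=\frac{\|A\|^2}{12}
\geq2|\det A|^{1/12},
\end{equation}
with equality only for multiples of orthogonal maps. This is the
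computation behind the theorem of \cite{sv}. We extend the resulting
bound to arbitrary maps by passing to a scaling limit.

\begin{proposition}
\label{prop:volume}
Let $X$ be a point set and $f:\Lambda\to X$ a bijection with
$\rho(f(S))\leq r$ for all $S\in\MS$. Then $\dens(X)\geq(2/r^2)^{12}$.
\end{proposition}

\begin{proof}
Any two lattice points at distance $2$ lie in a common $S\in\MS$, so
their images have distance at most $25r$. Since $\Lambda_4$ generates
$\Lambda$, the map $f$ is Lipschitz. We extend it to a Lipschitz map on
$\R^{24}$.

Assume that $d=\dens(X)$ is finite. For $y\in\R^{24}$ and $R>0$ let
$\nu_{y,R}$ be the counting measure of $(X-y)/R$, multiplied by
$R^{-24}$. Along a suitable sequence $T\to\infty$, the measures
$\nu_{0,T}$ converge vaguely on $B_1$ to a measure $\nu$ of mass at most
$d\kappa$. By the Lebesgue differentiation theorem, there is a point of
$B_1$ at which the blow-ups of $\nu$ converge to $d'$ times Lebesgue
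measure, with $d'\leq d$. A diagonal argument gives points $y_k$ and
radii $R_k\to\infty$ such that $\nu_{y_k,R_k}$ converges vaguely on
$\R^{24}$ to $d'$ times Lebesgue measure.

Choose $v_k\in\Lambda$ with $|f(v_k)-y_k|\leq\mu(X)$. Along a
subsequence the maps $h_k(z)=(f(v_k+R_kz)-y_k)/R_k$ converge locally
uniformly to a Lipschitz map $h$. Let $U$ be a closed ball. The set
$v_k+R_kU$ contains $(1+o(1))R_k^{24}\vol U$ lattice points. Their images
under $f$ are distinct, and after rescaling they eventually lie in any
given neighborhood of $h(U)$. Hence $\vol U\leq d'\vol h(U)$. Shrinking
$U$ to a point of differentiability we get
\begin{equation}
\label{eq:jac}
d'\,|\det h'(z)|\geq1\qquad\text{for almost all } z.
\end{equation}

Let $[\,\cdot\,]:\R^{24}\to\Lambda$ be a measurable rounding to a nearest
lattice point which commutes with lattice translations. The step
functions $\tilde h_k(z)=h_k([R_kz]/R_k)$ also converge locally uniformly
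to $h$. For $s\in\Lambda$, the difference quotients
\[
R_k\bigl(\tilde h_k(z+s/R_k)-\tilde h_k(z)\bigr)
=f(v_k+[R_kz]+s)-f(v_k+[R_kz])
\]
are uniformly bounded and converge to $h'(z)s$ as distributions, hence
weakly in $L^2_{\mathrm{loc}}$. As $s$ runs through $gS_0$, they form for
every $z$ a $25$-tuple with $\rho\leq r$. This condition is closed and
convex, so it passes to weak limits. Thus $\rho(h'(z)gS_0)\leq r$ for all
$g$ and almost all $z$. By \eqref{eq:moments} we have
$|\det h'(z)|\leq(r^2/2)^{12}$, and \eqref{eq:jac} gives
$d\geq d'\geq(2/r^2)^{12}$.
\end{proof}

Taking $r=\mu(X)$ we obtain a bound which needs no metric closeness.

\begin{corollary}
\label{cor:type}
Let $X$ be a point set and $f:\Lambda\to X$ a bijection such that $f(S)$
lies on an empty sphere for every $S\in\MS$. Then
$\Theta(X)\geq\Theta(\Lambda)$. In particular, $\Lambda$ is optimal among
all point sets whose Delone subdivision is combinatorially isomorphic to
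that of $\Lambda$, or to a refinement of it without new vertices.
\end{corollary}

\section{Local Optimality among All Coverings}
\label{sec:local}

In this section we prove Theorem~\ref{th:local}.

\textit{Case (i).} By \eqref{eq:gap} and Lemma~\ref{lem:hole}, every
$f(S)$ lies on an empty sphere. So Corollary~\ref{cor:type} gives
$\Theta(X)\geq\Theta(\Lambda)$.

Now let $X$ be invariant under a lattice $L$. For $\ell\in L$, the
permutation $v\mapsto f^{-1}(f(v)+\ell)$ of $\Lambda$ changes squared
distances by factors between $(1+\theta)^{-1}$ and $1+\theta$. These
squared distances are integers and $24\theta<1$, so the permutation is
isometric on each $v+V$. By the gluing principle it is an isometry of
$\Lambda$. Since $\Co_0$ is finite, a subgroup of finite index in $L$
acts by translations. It follows that $f(v)=Av+u(v)$, where $A$ is linear
and $u$ is periodic under a sublattice of full rank. In particular
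$\dens(X)=1/|\det A|$.

We average $\rho(f(S))^2\leq\mu(X)^2$ over $S=gS_0+v$, where $g\in\Co_0$
and $v$ runs through $\Lambda$ modulo this sublattice. The mixed terms
cancel, because $\sum_{s\in S}(s-c_S)=0$. By \eqref{eq:moments},
\[
\mu(X)^2\geq\frac{\|A\|^2}{12}+\text{mean of }\rho(u(S))^2
\geq2|\det A|^{1/12}.
\]
If $\Theta(X)=\Theta(\Lambda)$, the two ends are equal. Then $A$ is a
similarity and $u$ is constant on every $S$, hence constant.

\textit{Case (ii).} Put $\eta=1/2500$ and $\mu=\mu(X)$, so that
$\mu\geq\sqrt2-\eta$. For each $v\in\Lambda$ choose $f(v)=v+u(v)\in X$
with $|u(v)|\leq\eta$. Call $v$ \textit{multiple} if there is more than
one choice, and let $q\in[0,1]$ be the lower density of the multiple
points. Then $\dens(X)\geq1+q$, so we may assume $\mu<\sqrt2$.

If $S$ has no multiple vertex, then every point of $X\setminus f(S)$ lies
within $\eta$ of $\Lambda\setminus S$. So Lemma~\ref{lem:hole} applies
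with $\alpha=1-\eta$, and $\rho(f(S))\leq\mu$. For all other $S$ we have
$\rho(f(S))^2\leq(\sqrt2+\eta)^2\leq\mu^2+4\sqrt2\eta$. On the other
hand,
\[
\rho(f(S))^2\geq2+\tfrac2{25}\sum_{s\in S}\langle s-c_S,u(s)\rangle .
\]
We average over all $S$ with $c_S\in B_T$. The reflection in a lattice
point $v$ preserves $\MS$, so $\sum_{S\ni v}(v-c_S)=0$, and the linear
terms contribute only $O(1/T)$. Along a suitable sequence $T\to\infty$,
the proportion of simplices with a multiple vertex is at most
$25q+o(1)$. Hence $2\leq\mu^2+100\sqrt2\,\eta q$, and
\[
\frac{\Theta(X)}{\Theta(\Lambda)}\geq(1+q)(1-50\sqrt2\,\eta q)^{12}
\geq(1+q)(1-0.34\,q)\geq1 .
\]
This completes the proof of Theorem~\ref{th:local}.

\section{Coverings Given by Nearly Optimal Packings}
\label{sec:packings}

To prove Theorem~\ref{th:main} we find one place where $X$ is close to
$\Lambda$, spread the closeness over the whole space, and then construct
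a bijection of small distortion.

We use the following result of \cite{ckmrv}, \S4. There is a radial
Schwartz function $F$ on $\R^{24}$ with $F(0)=\widehat F(0)=1$ and
$\widehat F\geq0$, such that $F(x)\leq0$ for $|x|\geq2$, with equality
only if $|x|^2\in2\Z$. The first lemma is a weak form of the stability
results in \cite{brr,ccv}. We include a proof, which follows the
uniqueness argument of Cohn and Elkies (\cite{ce}, \S8).

\begin{lemma}
\label{lem:patch}
There is an $\varepsilon>0$ such that every point set $X$ with
$\lambda(X)\geq1$, $\mu(X)\leq3/2$ and $\dens(X)\geq1-\varepsilon$ is
$(R_0,\eta_0)$-close to $\Lambda$ at some point.
\end{lemma}

\begin{proof}
For $x\in X$ put $e(x)=\sum_{y\in X\setminus\{x\}}|F(x-y)|$. This is
bounded by an absolute constant. Let $N=|X\cap B_T|=a\vol B_T$. Apply the
positive definiteness of $F$ to the counting measure of $X\cap B_T$ minus
$a$ times Lebesgue measure on $B_T$. Since $F$ decays rapidly, this gives
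$\sum_{x,y\in X\cap B_T}F(x-y)\geq aN-o(T^{24})$. As
$a\geq1-\varepsilon-o(1)$, we get
\[
\sum_{x\in X\cap B_T}e(x)\leq a(1-a)\vol B_T+o(T^{24})
\leq(\varepsilon+o(1))\vol B_T .
\]
Fix a radius $r$. Averaging over $p\in B_T$ for large $T$, we find a $p$
with
\[
\sum_{x\in X\cap B(p,r)}\bigl(1-e(x)/\sqrt\varepsilon\bigr)
\geq(1-3\sqrt\varepsilon)\vol B_r .
\]

Suppose there are counterexamples $X_k$ with $\varepsilon_k\to0$.
Translate the corresponding points $p$ to $0$. Along a subsequence
$X_k\cap B_r$ converges to a finite set $Y$ in the closure of $B_r$. It
has at least $\vol B_r$ points, its squared distances are even integers
$\geq4$, and every point of $B_{r-2}$ lies within $3/2$ of $Y$. So the
differences of points of $Y$ generate an even lattice $L$, and $Y$ lies
in a coset $L'$ of $L$.

For large $r$, the lattice $L$ contains a vector within distance $3$ of
each $100e_i$. Hence $L$ has full rank, and its covering radius is at
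most an absolute constant $c$. So $L'$ has at most $\vol B_{r+c}/\det L$
points in the closure of $B_r$, where $\det L$ is the covolume. Since
$(\det L)^2$ is an integer, for large $r$ we get $\det L=1$, and $Y$
misses only $O(r^{23})$ points of $L'\cap B_r$. Put $R=\max(R_0,c+2)$.
The ball $B_r$ contains a constant times $r^{24}$ disjoint balls of
radius $R$. So for large $r$, in one of them $Y$ contains all points of
$L'$. Then $L$ has no vector of squared length $2$, and it is congruent
to $\Lambda$. Hence $X_k$ is $(R_0,\eta_0)$-close to $\Lambda$ at the
center of this ball for large $k$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:spread}
For all $R,\eta>0$ there is an $\varepsilon'>0$ with the following
property. If $\lambda(X)\geq1$, $\mu(X)\leq\sqrt2+\varepsilon'$, and $X$
is $(R_0,\eta_0)$-close to $\Lambda$ at some point, then $X$ is
$(R,\eta)$-close to $\Lambda$ at every point.
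\end{lemma}

\begin{proof}
We may assume $R\geq R_0+1$ and $\eta\leq\eta_0$. We claim that for small
$\varepsilon'$, $(R_0,\eta_0)$-closeness at a point $p$ implies
$(R,\eta)$-closeness at $p$. Otherwise take counterexamples $X_k$ with
$p=0$ and $\varepsilon'_k\to0$. A subsequence converges locally to a
point set $Y$ with $\lambda(Y)\geq1$ and $\mu(Y)\leq\sqrt2$, which is
$(R_0,\eta_0)$-close to $\Lambda$ at $0$. By Theorem~\ref{th:rigid}, $Y$
is congruent to $\Lambda$. So $X_k$ is $(R,\eta)$-close at $0$ for large
$k$, a contradiction.

Now $(R,\eta)$-closeness at $p$ implies $(R_0,\eta_0)$-closeness at all
points within distance $1$ of $p$. The lemma follows by iterating the
claim.
\end{proof}

The last lemma is a discrete version of the principle that maps with
small local strain are globally close to isometric (compare John
\cite{john}).

\begin{lemma}
\label{lem:develop}
There are $R,\eta>0$ such that every point set $X$ with
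$\lambda(X)\geq1$ and $\mu(X)\leq3/2$ which is $(R+2,\eta)$-close to
$\Lambda$ at every point has distortion at most $1.0009$.
\end{lemma}

\begin{proof}
Fix a basis $b_1,\dots,b_{24}$ of $\Lambda$ and put
$W=\{0,b_1,\dots,b_{24}\}$. Fix also a smooth, compactly supported
function $\omega$ with $\sum_{v\in\Lambda}\omega(z-v)=1$ and
$\sum_{v\in\Lambda}\omega(z-v)v=z$ for all $z$. For instance, take the
product of the hat functions in the coordinates of the basis, convolved
with an even bump function of integral $1$. Choose $R'\geq5$ with
$\operatorname{supp}\omega\subset B_{R'-2}$. We take $R$ large in terms
of these data, and then $\eta$ small in terms of $R$.

A \textit{chart} is an isometry $\varphi$ of $\R^{24}$ such that
$\varphi(v)$ has a companion $\varphi^*(v)\in X$ for all
$v\in\Lambda\cap B_R$. Every $x\in X$ equals $\varphi^*(0)$ for some
chart. Two isometries which differ by at most $2\eta$ on $W$ differ by
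$O(R\eta)$ on $B_R$. Hence
\begin{equation}
\label{eq:unique}
\text{if two isometries give the same companions on $W$, they do so on
$\Lambda\cap B_R$, wherever both exist.}
\end{equation}

Let $\varphi$ be a chart and $t\in\Lambda$ with $|t|\leq R/4$. Take a
chart $\chi$ with $\chi^*(0)=\varphi^*(t)$. Then
$\varphi^*(t+b_i)=\chi^*(b_i')$ for some $b_i'\in\Lambda$. The map
$0\mapsto0$, $b_i\mapsto b_i'$ changes distances by at most $4\eta$.
Squared distances are integers, so it preserves them, and it is induced
by some $g\in\Co_0$. By \eqref{eq:unique}, the chart $\psi=\chi\circ g$
satisfies $\psi^*(v)=\varphi^*(t+v)$ for $|v|<R/2$, and $\psi^*$ depends
only on $\varphi^*$ and $t$. We write $\psi^*=\tau_t\varphi^*$. Again by
\eqref{eq:unique}, $\tau_t\tau_{t'}=\tau_{t+t'}$ whenever
$|t|,|t'|,|t+t'|\leq R/4$.

So the $\tau_{b_i}$ are commuting bijections. They define an action of
$\Lambda$ on the set of maps $\varphi^*$, in which $t$ acts as $\tau_t$
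for $|t|\leq R'$, if $R$ is large. Fix a chart $\varphi_0$, write
$\varphi_v^*=v\cdot\varphi_0^*$, and put $f(v)=\varphi_v^*(0)$. Then
\begin{equation}
\label{eq:chart}
f(v+t)=\varphi_v^*(t),\qquad |f(v+t)-\varphi_v(t)|\leq\eta
\qquad\text{for }|t|\leq R'.
\end{equation}
In particular $f(\Lambda)$ contains all points of $X$ within distance $3$
of any of its points. Since $\mu(X)\leq3/2$, the set $X$ is connected by
steps of length at most $3$. Hence $f(\Lambda)=X$.

Put $H(z)=\sum_v\omega(z-v)f(v)$. For $|z-v|<2$ we have
\[
H(z)-\varphi_v(z-v)=\sum_{t\in\Lambda}\omega(z-v-t)
\bigl(f(v+t)-\varphi_v(t)\bigr).
\]
By \eqref{eq:chart}, this function and its derivative are $O(\eta)$. So
$|H(v)-f(v)|=O(\eta)$, and all singular values of $H'$ are $1+O(\eta)$,
uniformly on $\R^{24}$. By Hadamard's global inverse function theorem,
$H$ is a diffeomorphism of $\R^{24}$. Both $H$ and $H^{-1}$ then have
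Lipschitz constant $1+O(\eta)$. Since distinct lattice points have
distance at least $2$, the map $f$ is injective and has distortion
$1+O(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\delta(X)\geq(1-\varepsilon)\delta(\Lambda)$ and
$\Theta(X)\leq\Theta(\Lambda)$. Scale $X$ so that $\lambda(X)=1$. Then
$\dens(X)\geq1-\varepsilon$ and
$\mu(X)\leq\sqrt2\,(1-\varepsilon)^{-1/24}$. If $\varepsilon$ is small
enough, Lemmas~\ref{lem:patch} and~\ref{lem:spread} show that $X$
satisfies the hypotheses of Lemma~\ref{lem:develop}. So $X$ has
distortion at most $1.0009$. By Theorem~\ref{th:local} we have
$\Theta(X)=\Theta(\Lambda)$, and $X$ is similar to $\Lambda$ if it is
periodic.
\end{proof}

\section{Remarks on the Packing-Covering Problem and on Global
Optimality}
\label{sec:remarks}

The packing-covering constant of $X$ is $\gamma(X)=\mu(X)/\lambda(X)$.
Zong \cite{zong} conjectured that $\mathsf E_8$ and $\Lambda$ minimize it
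among lattices, with value $\sqrt2$. Li and Zong \cite{lz} recently
disproved this for $\mathsf E_8$, while $\Lambda$ is locally optimal
among lattices by \cite{sv}. Lemma~\ref{lem:patch} and
Theorem~\ref{th:rigid} immediately give the following extension, in
which even the uniqueness needs no periodicity.

\begin{corollary}
There is an $\varepsilon>0$ such that every point set $X\subset\R^{24}$
with $\delta(X)\geq(1-\varepsilon)\delta(\Lambda)$ satisfies
$\gamma(X)\geq\sqrt2$, with equality only if $X$ is similar to $\Lambda$.
\end{corollary}

The hypothesis of Theorem~\ref{th:main} bounds the minimal distance
everywhere. One might hope to assume only that $X$ looks like $\Lambda$
in most places. But such a theorem would already be the full conjecture.

\begin{proposition}
Suppose that some point set $Y$ has $\Theta(Y)<\Theta(\Lambda)$. Then for
every $\varepsilon>0$ there is a periodic set $X$ with
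$\Theta(X)<\Theta(\Lambda)$ which coincides with $\Lambda$ outside a
region occupying at most a fraction $\varepsilon$ of space.
\end{proposition}

\begin{proof}
Scale $Y$ so that $\mu(Y)=\sqrt2$. Then $\dens(Y)<1$, so
$|Y\cap B_T|<|\Lambda\cap B_{T-3}|$ for some $T$. Remove
$\Lambda\cap B_{T-3}$ from $\Lambda$ and insert $Y\cap B_T$. Since
$2\sqrt2<3$, the covering radius stays at most $\sqrt2$. Now make the
same replacement around every point of $N\Lambda$, for a large integer
$N$.
\end{proof}

Whether $\Theta(X)\geq\Theta(\Lambda)$ holds for all point sets in
$\R^{24}$ remains open. By Theorem~\ref{th:main}, a counterexample would
have to be worse than $\Lambda$ as a packing by a definite factor.

\begin{thebibliography}{99}

\bibitem{ad} S.~Ahrend and M.~Dutour Sikiri\'c, \textit{New best-known
coverings, packing-coverings and quantizers in low dimensions},
arXiv:2609.30513.

\bibitem{brr} K.~J. B\"or\"oczky, D.~Radchenko and J.~P.~G. Ramos,
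\textit{A quantitative stability result for the sphere packing problem in
dimensions 8 and 24}, arXiv:2303.07908.

\bibitem{ccv} A.~Cohen, H.~Cohn and M.~Viazovska, \textit{The stealthiest
particle configurations in 8 and 24 dimensions}, arXiv:2609.03121.

\bibitem{ce} H.~Cohn and N.~Elkies, \textit{New upper bounds on sphere
packings I}, Ann. of Math. \textbf{157} (2003), 689--714.

\bibitem{cjkt} H.~Cohn, Y.~Jiao, A.~Kumar and S.~Torquato,
\textit{Rigidity of spherical codes}, Geom. Topol. \textbf{15} (2011),
2235--2273.

\bibitem{ck} H.~Cohn and A.~Kumar, \textit{Optimality and uniqueness of
the Leech lattice among lattices}, Ann. of Math. \textbf{170} (2009),
1003--1050.

\bibitem{ckmrv} H.~Cohn, A.~Kumar, S.~D. Miller, D.~Radchenko and
M.~Viazovska, \textit{The sphere packing problem in dimension 24}, Ann.
of Math. \textbf{185} (2017), 1017--1033.

\bibitem{atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker
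and R.~A. Wilson, \textit{Atlas of Finite Groups}, Oxford University
Press, 1985.

\bibitem{cs} J.~H. Conway and N.~J.~A. Sloane, \textit{Sphere Packings,
Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{cfr} H.~S.~M. Coxeter, L.~Few and C.~A. Rogers, \textit{Covering
space with equal spheres}, Mathematika \textbf{6} (1959), 147--157.

\bibitem{garber} A.~Garber, \textit{The Vallentin lattice
$\mathsf L_6^c$ gives the thinnest lattice sphere covering in dimension
six}, arXiv:2611.28562.

\bibitem{john} F.~John, \textit{Rotation and strain}, Comm. Pure Appl.
Math. \textbf{14} (1961), 391--413.

\bibitem{lz} Y.~Li and C.~Zong, \textit{New lattices with unexpected
shallow deep holes}, arXiv:2609.22887.

\bibitem{rw} B.~Roth and W.~Whiteley, \textit{Tensegrity frameworks},
Trans. Amer. Math. Soc. \textbf{265} (1981), 419--446.

\bibitem{sch} A.~Sch\"urmann, \textit{Perfect, strongly eutactic lattices
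are periodic extreme}, Adv. Math. \textbf{225} (2010), 2546--2564.

\bibitem{sv} A.~Sch\"urmann and F.~Vallentin, \textit{Local covering
optimality of lattices: Leech lattice versus root lattice
$\mathsf E_8$}, Int. Math. Res. Not. 2005, no.~32, 1937--1955.

\bibitem{zong} C.~Zong, \textit{From deep holes to free planes}, Bull.
Amer. Math. Soc. \textbf{39} (2002), 533--555.

\end{thebibliography}

\end{document}
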